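# The lower central and derived series of the mixed braid groups of the projective plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gonçalves and Guaschi determined the lower central series of the braid groups $B_n(\mathbb{RP}^2)$ and, for $n\ne4$, their derived series. We extend their stabilisation theorems to all mixed braid groups $B_\lambda(\mathbb{RP}^2)$. We compute every lower central quotient of the pure braid groups, and the exact contribution of the blocks of size at least 3 for arbitrary $\lambda$. We determine the intersections of both series, and we compute the derived quotients whenever the derived series stops. This settles the one case left open by Darné, Palmer and Soulié, and proves their conjecture on stopping indices.

## 1. Introduction

Write $B_n$ and $P_n$ for the braid and pure braid groups of $\mathbb{RP}^2$. A partition $\lambda=(n_1\le\dots\le n_l)$ of $n$ divides $\{1,\dots,n\}$ into consecutive blocks. The *mixed braid group* $B_\lambda\subseteq B_n$ consists of the braids whose permutation preserves each block. Thus $B_{(n)}=B_n$ and $B_{(1^n)}=P_n$. The two-block groups occur in the Fadell–Neuwirth sequences that motivated [GG].

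We write $\Gamma_kG$ for the lower central series, $\Gamma_\infty G$ for its intersection, and $G^{(k)}$ for the derived series. The lower central series *stops at* $\Gamma_k$ if $k$ is least with $\Gamma_k=\Gamma_{k+1}$. The 2-adic valuation is $v_2$.

### Previous results

* Gonçalves and Guaschi [GG, Theorems 1–3] proved that $\Gamma_2B_n=\Gamma_3B_n$ for $n\ge3$, and that $B_n^{(1)}$ is perfect for $n\ge5$. They computed the derived series of $B_3$ and part of that of $B_4$.
* Guaschi and Pereiro [GP] proved that $B_n$ is residually soluble if and only if $n\le4$.
* Bellingeri and Gervais [BG] proved that the pure braid groups of non-orientable surfaces other than $\mathbb{RP}^2$ are residually 2-finite. For $\mathbb{RP}^2$ they obtained partial results.
* Darné, Palmer and Soulié [DPS] computed the lower central quotients of $B_\lambda$ when all blocks have size at least 3. They decided whether the series stops for every mixed braid group of every surface, except for $B_{(2,m)}(\mathbb{RP}^2)$ with $m\ge3$. For $B_{(1,m)}(\mathbb{RP}^2)$ and $B_{(2,m)}(S^2)$ they found the stopping index up to an error of one, and conjectured that it is $v_2(m)+3$ and $v_2(m)+2$ respectively. See the introduction and tables of [DPS].

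### New results

Throughout, write
$$\lambda=(1^a,2^b,m_1,\dots,m_c)\ \text{ with all } m_\beta\ge3,\qquad \lambda_0=(1^a,2^b),\qquad s=a+2b.$$
We call the blocks *singletons*, *pairs* and *large blocks*. If $c\ge1$, put $\mathbf m=(m_1,\dots,m_c)$ and $d=\gcd(m_1,\dots,m_c)$. By Lemma 2.3,
$$\Gamma_kB_\lambda/\Gamma_{k+1}B_\lambda\cong(\mathbb Z/2)^{\phi_k(\lambda)}$$
for some integers $\phi_k(\lambda)$, with $\phi_1(\lambda)=a+2b+2c$. The symbol $[\mathcal P]$ is $1$ if the statement $\mathcal P$ holds and $0$ otherwise.

The first theorem is an analogue for $\mathbb{RP}^2$ of the formula of Kohno [K] and Falk–Randell [FR] for the disc.

**Theorem A.** *Define integers $\ell_w(p)$ by $\prod_{w\ge1}(1-t^w)^{\ell_w(p)}=1-t-pt^2$. For $n\ge2$, the group $P_n$ is residually 2-finite, and*
$$\phi_k(1^n)=2[k=1]+[k=2]+\sum_{p=1}^{n-2}\sum_{w=1}^{k}\ell_w(p).$$

For example, the ranks are $3,3,3,4,6,8,\dots$ for $P_3$ and $4,6,8,12,20,31,\dots$ for $P_4$.

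**Theorem B.** *For every $\lambda$ with $c\ge1$ and every $k\ge2$,*
$$\phi_k(\lambda)=\phi_k(\lambda_0)+c(a+b)+\binom c2[k=2]-\eta_k,$$
*where*
$$\eta_k=\begin{cases}[k\ge v_2(d)+3]&\text{if }a=1,\ b=0,\\ [k=3\text{ and }d\text{ is odd}]&\text{if }a=1,\ b\ge1,\\ 0&\text{if }a\ne1.\end{cases}$$

The groups $B_1$, $P_2$ and $B_2$ are $\mathbb Z/2$ and the quaternion groups $Q_8$ and $Q_{16}$ [VB]. Their non-zero ranks are $(1)$, $(2,1)$ and $(2,1,1)$. So Theorems A and B give all the lower central quotients of $B_\lambda$ whenever $b=0$ or $s\le2$. In particular:

**Corollary.** *Let $m\ge3$.*

1. *The lower central series of $B_{(2,m)}$ does not stop. Its ranks are $4,2,2,1,1,1,\dots$*
2. *The lower central series of $B_{(1,m)}$ stops at $\Gamma_{v_2(m)+3}$.*

The conjectured index for the sphere is established in Proposition 8.1.

Let $N$ be the normal closure in $B_\lambda$ of the elements $\sigma_i\sigma_{i+1}^{-1}$ with $i,i+1,i+2$ in one block, where the $\sigma_i$ are the Artin generators. Define $N'$ in the same way, using only blocks of size at least 5.

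**Theorem C.**

1. *We have $\Gamma_\infty B_\lambda=N$, unless $s=1$ and $c\geq1$. In that case $\Gamma_\infty B_\lambda/N$ is cyclic of order $d/2^{v_2(d)}$. In particular, $B_\lambda$ is residually nilpotent if and only if all blocks have size at most 2.*
2. *The sequence $\phi_k(\lambda)$ is eventually constant if $s\le2$, and $\limsup_k\phi_k(\lambda)^{1/k}>1$ if $s\ge3$.*

For $\lambda=(n)$, residual nilpotence therefore means $n\le2$. The bound $n\le 3$ stated in the introductions of [GG] and [GP] is a slip, as [GG, Theorem 1(c)] shows.

**Theorem D.** *Let $G=B_\lambda$. Then $\bigcap_kG^{(k)}=N'$, and this group is perfect. The derived series stops if and only if the blocks of size at most 4 contain at most two strands in total. In that case $G^{(3)}=G^{(4)}$, and for $c\ge1$ the quotients are as follows, where $Z=(\mathbb Z/2)^{\binom c2}$.*

| $\lambda_0$ | $G^{(1)}/G^{(2)}$ | $G^{(2)}/G^{(3)}$ |
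|---|---|---|
| $\varnothing$ | $Z$ | $0$ |
| $(1)$ | $\mathbb Z^{c-1}\oplus\mathbb Z/2d\oplus Z$ | $0$ |
| $(1,1)$ | $\mathbb Z^{2c}\oplus\mathbb Z/2\oplus Z$ | $0$ |
| $(2)$ | $(\mathbb Z/2)^{2c}\oplus\mathbb Z/4\oplus Z$ | $\mathbb Z^{2c}$ |

The two stabilisation theorems of [GG] are the case $\lambda=(n)$ of Theorems B and D.

We do not obtain the exact ranks $\phi_k(1^a,2^b)$ when $b\ge1$ and $s\ge3$. Theorem B reduces the computation of all remaining lower central quotients to this family.

## 2. Preliminaries

We use the following results of Van Buskirk [VB]; see also [GG]. The group $B_n$ has generators $\sigma_1,\dots,\sigma_{n-1},\rho_1,\dots,\rho_n$ and relations

* **(V1)** the Artin relations among the $\sigma_i$;
* **(V2)** $\sigma_i\rho_k=\rho_k\sigma_i$ for $k\ne i,i+1$;
* **(V3)** $\rho_{i+1}=\sigma_i^{-1}\rho_i\sigma_i^{-1}$;
* **(V4)** $\rho_{i+1}^{-1}\rho_i^{-1}\rho_{i+1}\rho_i=\sigma_i^2$;
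* **(V5)** $\rho_1^2=\sigma_1\cdots\sigma_{n-2}\sigma_{n-1}^2\sigma_{n-2}\cdots\sigma_1$.

For $j<q$ put
$$A_{jq}=\sigma_{q-1}\cdots\sigma_{j+1}\sigma_j^2\sigma_{j+1}^{-1}\cdots\sigma_{q-1}^{-1}=\sigma_j^{-1}\cdots\sigma_{q-2}^{-1}\sigma_{q-1}^2\sigma_{q-2}\cdots\sigma_j .$$
The $\rho_k$ and $A_{jq}$ generate $P_n$. Forgetting the last strand gives a surjection $P_n\to P_{n-1}$, whose kernel is generated by $\rho_n$ and the $A_{jn}$. For $n\ge3$ this kernel is the fundamental group of $\mathbb{RP}^2$ minus $n-1$ points, and is free on $\rho_n,A_{1n},\dots,A_{n-2,n}$.

Let $\omega_j:P_n\to\pi_1(\mathbb{RP}^2)=\{\pm1\}$ record the class of the $j$-th strand. Then $\omega_j(\rho_k)=-1$ exactly when $k=j$.

**Lemma 2.1.** *The following hold in $B_n$:*
$$A_{jq}=\rho_q^{-1}\rho_j^{-1}\rho_q\rho_j,\tag{1}$$
$$\rho_q\,A_{1q}\cdots A_{q-1,q}\,\rho_q=A_{q,q+1}\cdots A_{qn},\tag{2}$$
$$(\rho_{i+1}\rho_i)\,\sigma_i\,(\rho_{i+1}\rho_i)^{-1}=\sigma_i^{-1}.\tag{3}$$

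*Proof.* By (V3), $\rho_q=u'\rho_{j+1}u$, where $u=\sigma_{j+1}^{-1}\cdots\sigma_{q-1}^{-1}$ and $u'$ is the reversed word. Both commute with $\rho_j$. By (V4), the right side of (1) is therefore $u^{-1}\sigma_j^2u=A_{jq}$.

For (2), substitute $\rho_1=\sigma_1\cdots\sigma_{q-1}\rho_q\sigma_{q-1}\cdots\sigma_1$ in (V5) and cancel. Then use the standard identities
$$\sigma_{q-1}\cdots\sigma_1^2\cdots\sigma_{q-1}=A_{1q}\cdots A_{q-1,q},\qquad \sigma_q\cdots\sigma_{n-1}^2\cdots\sigma_q=A_{q,q+1}\cdots A_{qn}.$$

For (3), put $w=\rho_{i+1}\rho_i$. Relation (V3) gives $\sigma_iw\sigma_i^{-1}=\rho_i\rho_{i+1}$, so (V4) reads $w=\sigma_iw\sigma_i$. ∎

By (1), the $\rho_k$ generate $P_n$. Hence $B_\lambda$ is generated by the $\rho_k$ and the *internal* $\sigma_i$, meaning those with $i$ and $i+1$ in the same block.

**Lemma 2.2.** *For $j<q$, the subgroup*
$$T_{jq}=\{g\in P_n: gA_{jq}g^{-1}=A_{jq}^{\omega_j(g)}\}$$
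*contains $\rho_k$ for all $k>q$, and together with $\rho_q$ it generates $P_n$.*

*Proof.* Put $h=\sigma_{q-2}\cdots\sigma_j$ and $\rho_k'=h^{-1}\rho_kh$. The $\rho'_k$ generate $P_n$, and $\rho_k'=\rho_k$ for $k\ge q$. Also $\omega_j(\rho'_k)=-1$ exactly when $k=q-1$. Since $A_{jq}=h^{-1}\sigma_{q-1}^2h$, relation (V2) gives $\rho'_k\in T_{jq}$ for $k\ne q-1,q$, and (3) gives $\rho_q\rho'_{q-1}\in T_{jq}$. ∎

**Lemma 2.3.** *The abelianisation of $B_\lambda$ is $(\mathbb Z/2)^{a+2b+2c}$. Every $\Gamma_kB_\lambda/\Gamma_{k+1}B_\lambda$ is a finite elementary abelian 2-group.*

*Proof.* By (1) and (2), all $A_{jq}$ and all $\rho_q^2$ vanish in the abelianisation. So every generator has order at most 2 there. Within one block, the internal $\sigma_i$ are conjugate, and the $\rho_q$ are identified by (V3). This leaves $a+2b+2c$ generators. They are independent, as one sees from the sign of the permutation of each block and the total class in $H_1(\mathbb{RP}^2)$ of the strands of each block.

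Finally, $\Gamma_k/\Gamma_{k+1}$ is a quotient of the $k$-th tensor power of the abelianisation. ∎

We also use a standard consequence of the three subgroups lemma. If $H_1\supseteq H_2\supseteq\cdots$ are normal in $G$ and $[G,H_k]\subseteq H_{k+1}$ for all $k$, then
$$[\Gamma_lG,H_k]\subseteq H_{k+l}\quad\text{for all }k,l.\tag{4}$$

## 3. The pure braid groups

The surjection $P_n\to P_{n-1}$ does not split in general. We identify the filtration induced on its kernel with a weighted 2-adic Magnus filtration, of the kind studied by Lazard [L]. In place of a splitting we use the absence of a centre, an idea familiar from Ihara's work on sphere braid groups [I]. For the Magnus embedding and basic commutators, see [MKS, Chapter 5].

Let $F$ be free on $x,y_1,\dots,y_p$, with $p\ge1$. Embed $F$ in $\mathbb Z\langle\!\langle X,Y_1,\dots,Y_p\rangle\!\rangle$ by $x\mapsto1+X$ and $y_i\mapsto1+Y_i$. Give $x$ and $X$ weight 1, and give $y_i$ and $Y_i$ weight 2. Extend the weight $\operatorname{wt}$ additively to monomials and to formal commutators. For a series with coefficient $n_M$ on the monomial $M$, set
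$$\operatorname{val}\Big(\sum n_MM\Big)=\min_M\big(v_2(n_M)+\operatorname{wt}M\big).$$
The associated graded ring is the free algebra $R=\mathbb F_2[\pi]\langle X,Y_1,\dots,Y_p\rangle$, where $\pi$ is the class of 2 and has degree 1.

Put $F_k=\{g\in F:\operatorname{val}(g-1)\ge k\}$. These are normal subgroups with $F_1=F$ and $\bigcap F_k=1$. The map $g\mapsto g-1$ embeds $F_k/F_{k+1}$ in the degree $k$ part of $R$. For $g\neq1$, call the class of $g-1$ in $R$ the *leading term* of $g$. The identity
$$[g,h]-1=\big((g-1)(h-1)-(h-1)(g-1)\big)g^{-1}h^{-1}\tag{5}$$
gives $[F_k,F_l]\subseteq F_{k+l}$.

**Lemma 3.1.**

1. *$F_k$ is generated by $\Gamma_{k+1}F$ and the powers $u^{2^j}$ of basic commutators $u$ with $\operatorname{wt}u+j\ge k$. Moreover $\dim_{\mathbb F_2}F_k/F_{k+1}=\ell_1(p)+\dots+\ell_k(p)$.*
2. *For each $g\ne1$ there is $h\in\{x,y_1,\dots,y_p\}$ with $\operatorname{val}([g,h]-1)=\operatorname{val}(g-1)+\operatorname{wt}h$.*
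3. *Let $\alpha$ be an automorphism of $F$ with $\alpha(x)\in xF_2$ and $\alpha(y_i)\in y_iF_3$ for all $i$. Then $\alpha(g)\in gF_{k+1}$ for all $g\in F_k$.*

*Proof.* (1) The Lie monomials $\bar u$ corresponding to the basic commutators $u$ form a basis of the free Lie algebra over $\mathbb F_2$. So they are linearly independent in $\mathbb F_2\langle X,Y_1,\dots,Y_p\rangle$. By the Poincaré–Birkhoff–Witt theorem, exactly $\ell_w(p)$ of them have weight $w$. By (5), $u$ has leading term $\bar u$.

Now use $g^2-1=2(g-1)+(g-1)^2$. If $u\ne x$, then $\operatorname{wt}u\ge2$, and $u^{2^j}$ has leading term $\pi^j\bar u$. For $j\ge1$, the leading term of $x^{2^j}$ is $\pi^{j-1}(\pi X+X^2)$. Every $\bar u$ with $u\neq x$ involves some $Y_i$, so the leading terms of all the $u^{2^j}$ are linearly independent over $\mathbb F_2$. Raising an element to an odd power does not change its leading term.

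Modulo $\Gamma_{k+1}F\subseteq F_{k+1}$, any $g\in F$ is an ordered product $\prod u^{n_u}$ over the basic commutators of length at most $k$. By the independence just shown, $g\in F_k$ if and only if $\operatorname{wt}u+v_2(n_u)\ge k$ for all these $u$. This gives the generators. It also shows that the elements $u^{2^{k-\operatorname{wt}u}}$ with $\operatorname{wt}u\le k$ form a basis of $F_k/F_{k+1}$.

(2) Since $R$ is free on at least two variables, its centre is $\mathbb F_2[\pi]$. The leading term of $g$ is non-zero and has no constant term, so it fails to commute with some variable. Apply (5).

(3) The automorphism $\alpha$ extends to the substitution $X\mapsto\alpha(x)-1$, $Y_i\mapsto\alpha(y_i)-1$. This changes each variable only by terms of higher valuation, so it induces the identity on $R$. ∎

**Proposition 3.2.** *Let $n\ge3$ and $F=\ker(P_n\to P_{n-1})$, with basis $x=\rho_n$ and $y_i=A_{in}$ for $1\le i\le n-2$. Then $F\cap\Gamma_kP_n=F_k$ for all $k$.*

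*Proof.* By (1), $y_i\in\Gamma_2P_n$. So a basic commutator of weight $w$ lies in $\Gamma_wP_n$, and its $2^j$-th power lies in $\Gamma_{w+j}P_n$ by Lemma 2.3. Lemma 3.1(1) now gives $F_k\subseteq\Gamma_kP_n$.

For the converse, let $\alpha$ be conjugation by an element of $P_n$. The subgroup $F_2$ has index 2 in $F$ and contains the $y_i$, so it is the kernel of $\omega_n|_F$. Hence $\alpha(x)\in xF_2$. By Lemma 2.2, $P_n=F\,T_{in}$. So $\alpha(y_i)$ is conjugate in $F$ to $y_i^{\pm1}$, and therefore lies in $y_iF_3$.

Lemma 3.1(3) gives $[P_n,F_k]\subseteq F_{k+1}$. By (4), $[\Gamma_kP_n,F_l]\subseteq F_{k+l}$.

Now let $1\ne g\in F\cap\Gamma_kP_n$, and choose $h$ as in Lemma 3.1(2). Then
$$\operatorname{val}(g-1)+\operatorname{wt}h=\operatorname{val}([g,h]-1)\ge k+\operatorname{wt}h,$$
so $g\in F_k$. ∎

**Proof of Theorem A.** For $n\ge3$, Proposition 3.2 gives exact sequences
$$1\to F_k/F_{k+1}\to\Gamma_kP_n/\Gamma_{k+1}P_n\to\Gamma_kP_{n-1}/\Gamma_{k+1}P_{n-1}\to1.$$
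The formula follows by induction from $P_2=Q_8$, using Lemma 3.1(1) with $p=n-2$.

If $\Gamma_\infty P_{n-1}=1$, then $\Gamma_\infty P_n\subseteq\bigcap F_k=1$. By Lemma 2.3, each $P_n/\Gamma_kP_n$ is a finite 2-group. So $P_n$ is residually 2-finite. ∎

**Corollary 3.3.** *$B_{\lambda_0}$ is residually 2-finite.*

*Proof.* The subgroup $P_s$ is normal of index $2^b$. So the subgroups $\Gamma_kP_s$ are normal of 2-power index in $B_{\lambda_0}$, and they intersect trivially. ∎

## 4. The quotient by $N$

In Sections 4–6, let $G=B_\lambda$ and $\bar G=G/N$, and assume $c\ge1$ unless stated otherwise. The passage to $\bar G$ follows [DPS].

The Artin braid group has cyclic abelianisation, so its lower central series is constant from $\Gamma_2$ onwards. Its commutator subgroup is normally generated by the elements $\sigma_i\sigma_{i+1}^{-1}$. Applying this to each large block gives $N\subseteq\Gamma_\infty G$. So $G$ and $\bar G$ have the same lower central quotients.

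Forgetting the large blocks gives a surjection $\bar G\to B_{\lambda_0}$. Let $K$ be its kernel.

**Lemma 4.1.** *The following hold in $\bar G$.*

1. *The internal $\sigma_i$ of the large block $\beta$ have a common image $\tau_\beta$, which is central and satisfies $\tau_\beta^2=1$. The $\rho_q$ with $q$ in this block have a common image $r_\beta$.*
2. *For $q$ in the large block $\beta$ and $j\le s$, the image $e_{j\beta}$ of $A_{jq}$ is independent of $q$. A pure braid $g$ conjugates $e_{j\beta}$ to $e_{j\beta}^{\omega_j(g)}$. If $\{i,i+1\}$ is a pair, then $\sigma_i$ exchanges $e_{i\beta}$ and $e_{i+1,\beta}$ and fixes the other $e_{j\beta}$.*
3. *For $j$ and $q$ in large blocks $\gamma<\beta$, the image $z_{\gamma\beta}$ of $A_{jq}$ depends only on the blocks. It is central, and $z_{\gamma\beta}^2=1$.*
4. *Let $E=\langle e_{j\beta}\rangle$ and $Z=\langle z_{\gamma\beta}\rangle$. Then $D=EZ$ is abelian and normal, and $K\cap\Gamma_2\bar G=D$.*

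*Proof.* Let $f$ be the first index of the block $\beta$.

(1) The internal $\sigma_i$ of the block are identified by the definition of $N$. Since $\rho_f$ commutes with $\sigma_{f+1}$, it commutes with $\tau_\beta$. By (V3), all the $\rho_q$ of the block then commute with $\tau_\beta$ and with one another. Relation (V4) gives $\tau_\beta^2=1$, and (V3) shows that these $\rho_q$ coincide. The remaining generators of $G$ commute with $\tau_\beta$ by (V1) and (V2).

(2) and (3). Independence of the indices follows from part (1) and identity (1). Let $j<f$. The element $\rho_f$ has the same image as $\rho_{f+1}$, which commutes with $A_{jf}$. So Lemma 2.2 shows that in $\bar G$,
$$gA_{jf}g^{-1}=A_{jf}^{\omega_j(g)}\quad\text{for every }g\in P_n.$$
If $j$ lies in a large block $\gamma$, apply this to $\rho_j$ and to $\rho_{j'}$ for another index $j'$ of that block. We find that $r_\gamma$ both inverts and centralises $z_{\gamma\beta}$. So $z_{\gamma\beta}^2=1$, and $P_n$ centralises $z_{\gamma\beta}$.

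Let $\{i,i+1\}$ be a pair. In the Artin braid group, $\sigma_i$ commutes with $A_{jf}$ for $j\neq i,i+1$, and $\sigma_i^{-1}A_{i+1,f}\sigma_i=A_{if}$. The pure braid $\sigma_i^2$ centralises every $e_{j\beta}$ by the displayed formula. The remaining assertions follow.

(4) Every $\omega_j$ is trivial on every $A_{iq}$. So parts (2) and (3) show that $D$ is abelian and normal. Identity (1) gives $D\subseteq K\cap\Gamma_2\bar G$.

Forgetting strands one at a time shows that $\ker(P_n\to P_s)$ is generated by the $\rho_q$ and $A_{jq}$ with $q>s$. Hence $K/D$ is generated by the $\tau_\beta$ and $r_\beta$. By part (1) and identities (1) and (2), these $2c$ elements commute and have order at most 2 modulo $D$. They are independent in the abelianisation, by Lemma 2.3. So $K/D$ injects into $\bar G/\Gamma_2\bar G$. ∎

## 5. Three homomorphisms

We now construct homomorphisms that detect the elements of $D$.

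A *colouring* assigns a block to each position $1,\dots,n$, each block being used as many times as its size. The group $B_n$ permutes the colourings, and $B_\lambda$ is the stabiliser of the standard one.

Suppose that for each colouring, every generator of $B_n$ is given a *value* in a group $H$, and that the value of $\sigma_i$ is the same before and after that crossing. Inverse letters get inverse values. Read a word from left to right, updating the colouring after each letter, and multiply the values.

If the two sides of each of (V1)–(V5) have equal values for every initial colouring, then the product depends only on the braid and the initial colouring. Starting from the standard colouring, we obtain a homomorphism $B_\lambda\to H$.

Two remarks shorten the checks. The two sides of an Artin relation cross the same pairs of strands. On the right side of (V5), the first strand crosses each other strand twice.

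We write $\mathrm i=\sqrt{-1}$ and $\mathfrak p=(1+\mathrm i)\mathbb Z[\mathrm i]$.

**Lemma 5.1.** *For large blocks $\gamma<\beta$, there is a homomorphism $\Psi$ on $\bar G$ with $\Psi(z_{\gamma\beta})\ne1$ that kills $\Gamma_3\bar G$, $E$, the other $z$'s, and the $\rho_j$ with $j\le s$.*

*Proof.* Forget all other blocks. Choose anticommuting matrices $U_\gamma,U_\beta\in GL_2(\mathbb C)$ with $U_\gamma^2=(-1)^{m_\beta}$ and $U_\beta^2=(-1)^{m_\gamma}$. Scalar multiples of two Pauli matrices will do. Assign values as follows.

* A crossing has value $\mathrm i$ if its strands have different colours, and $1$ otherwise.
* If position $k$ has colour $\delta$, and $h$ strands of the other colour lie to its left, then $\rho_k$ has value $(-1)^hU_\delta$.

Relations (V1) and (V2) are clear, as are (V3) and (V4) for two strands of the same colour. For different colours, (V3) holds because $h$ changes by one and $\mathrm i^{-2}=-1$, and both sides of (V4) equal $-1$. Relation (V5) is the condition imposed on the squares.

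The image is nilpotent of class at most 2, and the internal $\sigma_i$ map to 1. By (1), $\Psi(z_{\gamma\beta})=-1$. The remaining elements listed are killed by forgetting the other blocks. ∎

Next, fix a singleton $\{j\}$. Let $M$ be the abelian group with one generator $t_C$ for each block $C\ne\{j\}$ and the single relation $\prod_Ct_C^{4|C|}=1$. The element $\prod_Ct_C^{2|C|}$ is fixed by inversion. So there is a group $\Pi=\langle M,J\rangle$, containing $M$ with index 2, in which
$$JtJ^{-1}=t^{-1}\quad(t\in M),\qquad J^2=\prod_Ct_C^{2|C|}.$$
For $k\ge2$ we have $\Gamma_k\Pi=M^{2^{k-1}}$, the subgroup of $2^{k-1}$-th powers.

**Lemma 5.2.** *There is a homomorphism $\Theta:\bar G\to\Pi$ with $\Theta(e_{j\beta})=t_\beta^2$ for all $\beta$, which kills $Z$ and all $e_{i\beta}$ with $i\ne j$.*

*Proof.* Call the strand of colour $\{j\}$ *special*. Assign values as follows.

* A crossing of the special strand with a strand of colour $C$ has value $t_C$. All other crossings have value 1.
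* If position $k$ is special, then $\rho_k$ has value $J$.
* If position $k$ has colour $C\neq\{j\}$, then $\rho_k$ has value $t_C$ when $k$ is left of the special strand, and $t_C^{-1}$ when it is to the right.

Relations (V1) and (V2) are clear, as are (V3) and (V4) when neither strand is special. Otherwise, let $t$ be the value of the crossing.

* If the special strand is at position $i$, then (V3) and (V4) read $t^{-1}=t^{-1}tt^{-1}$ and $tJ^{-1}t^{-1}J=t^2$.
* If it is at position $i+1$, they read $J=t^{-1}Jt^{-1}$ and $J^{-1}t^{-1}Jt=t^2$.

All four identities hold. Relation (V5) reads either $t_C^2=t_C^2$ or $J^2=\prod t_C^{2|C|}$.

The internal $\sigma_i$ map to 1, so $N$ is killed. The stated values follow from (1). ∎

**Lemma 5.3.** *Fix a pair $\{j,j+1\}$ and a large block $\beta$. There is a homomorphism $\Phi$ from $\bar G$ to the isometry group of $\mathbb C$ with the following properties.*

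1. *It sends $e_{j\beta}$ and $e_{j+1,\beta}$ to the translations by $2$ and $2\mathrm i$, and kills $Z$ and the other $e$'s.*
2. *Every translation in $\Phi(\Gamma_k\bar G)$ is by an element of $\mathfrak p^k$.*

*Proof.* Forget the other blocks, so that $\lambda=(2,m)$ and $j=1$. Identify $\mathbb C$ with $\mathbb R^2$. Let $t_1,t_2$ be the translations by $(1,0)$ and $(0,1)$, and put
$$S(x,y)=(y-m,\,x-m),\qquad R_1(x,y)=(m-x,\,y-m),\qquad R_2(x,y)=(x+m,\,m-y).$$
Conjugation by $S$ exchanges $t_1$ and $t_2$. Conjugation by $R_h$ inverts $t_h$ and fixes $t_{3-h}$. Direct substitution gives
$$SR_2S=R_1,\qquad R_2R_1=R_1R_2S^2,\qquad R_1^2=t_2^{-2m}=t_1^{2m}S^2.\tag{6}$$

Call the two strands of the pair *special*, and the others *ordinary*. In each colouring, number the special strands 1 and 2 from left to right. Assign values as follows.

* A crossing of two ordinary strands has value 1. A crossing of an ordinary strand with special strand $h$ has value $t_h$. A crossing of the two special strands has value $S$.
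* At special strand $h$, the generator $\rho_k$ has value $R_h$.
* At an ordinary strand, $\rho_k$ has value $t_1^{\varepsilon_1}t_2^{\varepsilon_2}$. Here $\varepsilon_h=1$ if position $k$ is left of special strand $h$, and $\varepsilon_h=-1$ otherwise.

We check the relations.

(V1) A crossing disjoint from one of value $S$ has value 1, so distant crossings commute. The three-strand relation is clear if at most one of its strands is special. If two are special, it reads $St_1t_2=t_1t_2S$ or $t_1St_1=t_2St_2$, and both hold.

(V2) The only cases involving a non-translation say that $R_h$ commutes with $1$ or $t_{3-h}$, or that $S$ commutes with $(t_1t_2)^{\pm1}$.

(V3), (V4) These are clear for two ordinary strands. If exactly one strand is special, with number $h$, the computation is that of Lemma 5.2 with $J=R_h$ and $t=t_h$. The additional factor $t_{3-h}^{\pm1}$ commutes with everything involved. For two special strands, the relations are the first two identities in (6).

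(V5) If the first strand is ordinary, both sides equal $(t_1t_2)^2$. Otherwise, let $p$ be the number of ordinary strands between the special ones. By (6), the right side is $t_1^pSt_2^{2(m-p)}St_1^p=t_1^{2m}S^2=R_1^2$.

We obtain a homomorphism $\Phi$ with
$$\sigma_1\mapsto S,\qquad\rho_1\mapsto R_1,\qquad\rho_2\mapsto R_2,\qquad\sigma_q\mapsto1,\quad\rho_q\mapsto(t_1t_2)^{-1}\quad(q\ge3).$$
It kills $N$, and identity (1) gives property 1.

The translation part of each of these images lies in $\mathfrak p=\{(x,y)\in\mathbb Z^2:x+y\text{ even}\}$. So the image of $\Phi$ lies in $W=\mathfrak p\rtimes\Delta$, where $\Delta$ is the group of signed permutations of the two coordinates.

The ideals $\mathfrak p^k$ are $\Delta$-invariant and have successive quotients of order 2. Thus $[W,\mathfrak p^k]\subseteq\mathfrak p^{k+1}$, and (4) gives $[\Gamma_k\Delta,\mathfrak p]\subseteq\mathfrak p^{k+1}$. By induction, $\Gamma_kW\subseteq\mathfrak p^k\rtimes\Gamma_k\Delta$. This gives property 2. ∎

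## 6. Proofs of Theorems B and C

Put $\Lambda_2=\mathbb Z^c$. For $k\ge3$ put
$$\Lambda_k=\begin{cases}2^{k-2}\mathbb Z^c&\text{if }a\ne1,\\ 2^{k-2}\mathbb Z^c+\mathbb Z\,2^{\max(1,k-3)}\mathbf m&\text{if }a=1,\ b\ge1,\\ 2^{k-2}\mathbb Z^c+\mathbb Z\,2\mathbf m&\text{if }a=1,\ b=0.\end{cases}$$

**Proposition 6.1.** *Let $k\ge3$, and let $g=\prod e_{j\beta}^{x_{j\beta}}\prod z_{\gamma\beta}^{y_{\gamma\beta}}$ with arbitrary integer exponents. Then $g\in\Gamma_k\bar G$ if and only if:*

* (i) *every $y_{\gamma\beta}$ is even;*
* (ii) *$x_{j\beta}+\mathrm i\,x_{j+1,\beta}\in\mathfrak p^{k-2}$ for every pair $\{j,j+1\}$ and every $\beta$;*
* (iii) *$\mathbf x_j=(x_{j1},\dots,x_{jc})\in\Lambda_k$ for every singleton $\{j\}$.*

*Proof. Necessity.* Lemma 5.1 gives (i). Lemma 5.3 gives $2(x_{j\beta}+\mathrm i\,x_{j+1,\beta})\in\mathfrak p^k$. This is (ii), because $\mathfrak p^2=(2)$.

For a singleton $\{j\}$, Lemma 5.2 gives $\prod_\beta t_\beta^{2x_{j\beta}}\in M^{2^{k-1}}$. So there is an integer $h$ such that, modulo $2^{k-2}$,
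$$\mathbf x_j\equiv2h\,\mathbf m\qquad\text{and}\qquad 2h|C|\equiv0\ \text{ for each singleton or pair }C\ne\{j\}.$$
If $a\ge2$, then $2h\equiv0$. If $a=1$ and $b\ge1$, then $2h$ is divisible by $2^{k-3}$, as well as by 2. In every case $\mathbf x_j\in\Lambda_k$.

*Sufficiency.* We have $z_{\gamma\beta}^2=1$ and $E\subseteq\Gamma_2\bar G$.

For a pair $\{j,j+1\}$, Lemma 4.1(2) shows that conjugation by $\rho_j\sigma_j$ multiplies $x_{j\beta}+\mathrm i\,x_{j+1,\beta}$ by $\mathrm i$. Taking a commutator with this element therefore multiplies it by $\mathrm i-1$, which generates $\mathfrak p$. So every factor $e_{j\beta}^{x_{j\beta}}e_{j+1,\beta}^{x_{j+1,\beta}}$ satisfying (ii) lies in $\Gamma_k\bar G$.

By Lemma 2.3, $e_{j\beta}^{2^{k-2}}\in\Gamma_k\bar G$. This finishes the proof if $a\ne1$.

Suppose that $a=1$, and put $e=\prod_\beta e_{1\beta}^{m_\beta}$ and $U=A_{12}\cdots A_{1s}$. By (2), $\rho_1^2=Ue$. Conjugating by $\rho_1$, which inverts $e$, gives
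$$e^2=U^{-1}\rho_1U\rho_1^{-1}.\tag{7}$$
If $b=0$, then $U=1$, so $e^2=1$, as required.

If $b\ge1$, then for each pair $\{i,i+1\}$, the elements $A_{1i}$ and $A_{1,i+1}$ of $\Gamma_2\bar G$ are conjugate by $\sigma_i$. Their product therefore lies in $\Gamma_3\bar G$, by Lemma 2.3. So $U\in\Gamma_3\bar G$, and (7) gives $e^2\in\Gamma_4\bar G$. Hence $e^{2^{\max(1,k-3)}}\in\Gamma_k\bar G$. ∎

**Proof of Theorem B.** Let $k\ge2$ and $K_k=K\cap\Gamma_k\bar G$. The group $\Gamma_k\bar G$ maps onto $\Gamma_kB_{\lambda_0}$ with kernel $K_k$, so
$$\phi_k(\lambda)-\phi_k(\lambda_0)=\log_2|K_k:K_{k+1}|.$$
By Lemma 4.1(4), $K_2=D$. By Proposition 6.1, the right side therefore equals
$$\binom c2[k=2]+bc+a\log_2|\Lambda_k:\Lambda_{k+1}|.$$
It remains to compute the last index.

* If $a\ne1$, it is always $2^c$.
* If $a=1$ and $b\ge1$, then $\Lambda_3=2\mathbb Z^c$, $\Lambda_4=4\mathbb Z^c+\mathbb Z\,2\mathbf m$, and $\Lambda_{k+1}=2\Lambda_k$ for $k\ge4$. The index is $2^{c-1}$ if $k=3$ and $d$ is odd, and $2^c$ otherwise.
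* If $a=1$ and $b=0$, choose a basis of $\mathbb Z^c$ ending with $\mathbf m/d$. In this basis,
$$\Lambda_k=2^{k-2}\mathbb Z^{c-1}\oplus2^{\min(k-2,\,v_2(d)+1)}\mathbb Z.\tag{8}$$
The index is $2^c$ for $k\le v_2(d)+2$, and $2^{c-1}$ afterwards. ∎

The same calculation determines $D$. If $s\ne1$, the conditions of Proposition 6.1 hold for all $k$ only when every $x_{j\beta}$ is zero and every $y_{\gamma\beta}$ is even. If $s=1$, Lemmas 5.1 and 5.2 and equation (7) show that $g=1$ exactly when every $y_{\gamma\beta}$ is even and $\mathbf x_1\in\mathbb Z\,2\mathbf m$. Thus
$$D=E\times Z,\qquad Z\cong(\mathbb Z/2)^{\binom c2},\qquad E\cong\begin{cases}\mathbb Z^{sc}&\text{if }s\ne1,\\ \mathbb Z^{c-1}\oplus\mathbb Z/2d&\text{if }s=1.\end{cases}\tag{9}$$

**Proof of Theorem C.** (1) The case $c=0$ is Corollary 3.3. If $c\ge1$, that corollary gives $\Gamma_\infty\bar G\subseteq K\cap\Gamma_2\bar G=D$.

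If $s\ne1$, Proposition 6.1 then gives $\Gamma_\infty\bar G=1$. If $s=1$, Proposition 6.1, (8) and (9) give
$$\Gamma_\infty\bar G\cong2^{v_2(d)+1}\mathbb Z/2d\mathbb Z.$$
Finally, $N\ne1$ when $c\ge1$, since it contains braids that are not pure.

(2) If $s\le2$, then $B_{\lambda_0}$ is finite, and the claim follows from Theorem B.

For $s\ge3$ we use Stewart's theorem [S]: if $H\trianglelefteq L$ is nilpotent of class at most $k$, and $L/[H,H]$ is nilpotent of class $\kappa$, then $L$ is nilpotent of class at most $k\kappa+(k-1)(\kappa-1)$.

Let $\kappa$ be the class of the finite 2-group $B_{\lambda_0}/\Gamma_2P_s$. Then $B_{\lambda_0}/\Gamma_{k+1}P_s$ is a quotient of $B_\lambda$ of class at most $2\kappa k$. Comparing orders and using Theorem A gives
$$\sum_{i\le2\kappa k}\phi_i(\lambda)\ge\phi_k(1^s)\ge\ell_k(1).$$
Taking logarithms in the definition of $\ell_k(1)$ and applying Möbius inversion gives $\ell_k(1)\sim\frac1k\big(\frac{1+\sqrt5}2\big)^k$. The claim follows. ∎

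## 7. Proof of Theorem D

The commutator subgroup of the Artin braid group on at least five strands is perfect [GL]. So $N'$ is generated by perfect subgroups. It is therefore perfect, and it lies in every $G^{(k)}$.

Let $s'$ be the number of strands in blocks of size at most 4. Let $G_0$ be the mixed braid group obtained by splitting these blocks into singletons. Then $G_0$ is normal in $G$. The quotient is a product of symmetric groups of degree at most 4, so $G^{(3)}\subseteq G_0$.

The internal $\sigma_i$ of the split blocks commute with the normal generators of $N'$. Hence $N'$ is the subgroup $N$ associated with $G_0$. The group $G_0/N'$ is residually nilpotent if $s'\ne1$, by Theorem C. It is metabelian if $s'=1$, by Lemma 4.1(4). In both cases $G/N'$ is residually soluble, so $\bigcap G^{(k)}=N'$.

It follows that the derived series of $G$ stops exactly when $G/N'$ is soluble. If $s'\ge3$, then $G_0/N'$ maps onto $P_3$, which contains a non-abelian free group. So the series does not stop.

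Now suppose that $s'\le2$. If $c=0$, then $G$ is $\mathbb Z/2$, $Q_8$ or $Q_{16}$, and there is nothing to prove. Let $c\ge1$. Then $s=s'$ and $N=N'$, so $G$ and $\bar G$ have the same derived quotients. Lemma 4.1(4) gives an exact sequence
$$1\to D\to\bar G^{(1)}\to B_{\lambda_0}^{(1)}\to1 .$$

*Case $s\le1$.* Here $\bar G^{(1)}=D$, and (9) gives the first two rows of the table.

*Case $\lambda_0=(2)$.* Put $w=\rho_2\rho_1$, which lies in $\bar G^{(1)}$ by the proof of Lemma 2.3. Since $\omega_1(w)=-1$, the image of $w$ in $B_2$ is not in the subgroup $P_2^{(1)}$ of order 2. So this image generates $B_2^{(1)}\cong\mathbb Z/4$, and $w^4\in D$.

The element $w$ inverts the torsion-free group $E$ and commutes with $w^4$, so $w^4\in Z$. The homomorphisms of Lemma 5.1 kill $w$ and are jointly injective on $Z$, so $w^4=1$. Therefore
$$\bar G^{(1)}\cong(\mathbb Z^{2c}\rtimes\mathbb Z/4)\times Z,$$
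where the generator of $\mathbb Z/4$ acts by $-1$. The commutator subgroup of this group is $2\mathbb Z^{2c}$. This gives the last row.

*Case $\lambda_0=(1,1)$.* Here $\bar G$ has index 2 in the group of the previous case. By Lemma 2.3, the involution $w^2$ lies in $\bar G^{(1)}$. It centralises $D$ and maps onto the generator of $P_2^{(1)}$. So $\bar G^{(1)}=D\times\langle w^2\rangle$, which gives the third row.

In all cases $\bar G^{(3)}=1$. ∎

## 8. The companion conjecture for the sphere

**Proposition 8.1.** *For $m\ge3$, the lower central series of $B_{(2,m)}(S^2)$ stops at $\Gamma_{v_2(m)+2}$.*

*Proof.* The group $B_n(S^2)$ is the Artin braid group modulo the relation $\sigma_1\cdots\sigma_{n-1}^2\cdots\sigma_1=1$ [FVB]. As in Section 4, we may replace $B_{(2,m)}(S^2)$ by its quotient $H$ in which $\sigma_3=\dots=\sigma_{m+1}=\tau$.

Since $\tau=\sigma_4$, it commutes with $\sigma_1$, $A_{13}$ and $A_{23}$. So for $j=1,2$, all $A_{jq}$ with $q\ge3$ have the same image $e_j$. The group $H$ is generated by $\sigma_1,e_1,e_2$ and the central element $\tau$.

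The elements $e_1$ and $e_2$ commute, because $A_{14}$ and $A_{23}$ do. Conjugation by $\sigma_1$ exchanges them, because $\sigma_1^{-1}A_{23}\sigma_1=A_{13}$ and $\sigma_1$ commutes with $A_{13}A_{23}$. With $u=e_1e_2^{-1}$, we get
$$\Gamma_kH=\langle u^{2^{k-2}}\rangle\qquad(k\ge2).$$
The sphere relation reads $\sigma_1^2e_1^m=1$. Conjugating by $\sigma_1$ gives $e_1^m=e_2^m$, so $u^m=1$. It remains to show that $u$ has order exactly $m$.

Let $\alpha$ be a primitive $2m$-th root of unity, and choose $\zeta\in\mathbb C$ with $\zeta^{m-1}=\alpha^{-1}$. Use the crossing rules of Lemma 5.3 with values in $GL_2(\mathbb C)$, taking
$$t_1=\begin{pmatrix}\alpha&0\\0&1\end{pmatrix},\qquad t_2=\begin{pmatrix}1&0\\0&\alpha\end{pmatrix},\qquad S=\begin{pmatrix}0&1\\1&0\end{pmatrix},$$
and giving a crossing of two ordinary strands the scalar value $\zeta$.

The Artin relations hold as before. The sphere relator has value $t_1^{2m}S^2=1$ or $(t_1t_2)^2\zeta^{2(m-1)}=1$. We obtain a representation of $H$ that sends $u$ to $t_1^2t_2^{-2}=\operatorname{diag}(\alpha^2,\alpha^{-2})$, which has order $m$. ∎
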